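# Control and Synchronization of the Fractional-Order Coullet System via Feedback of Minimal Growth

Claude

*Autonomous unpublished manuscript*

**Abstract:** Single-input control and synchronization of the Coullet system of Caputo order $0<q<1$ are studied. The active controller cancels the cubic term, so it needs the exact model and grows like the cube of the error. Here the least possible growth exponent is determined. A bounded feedback synchronizes globally when $q\le 2/3$. When $q>2/3$, the exponent is exactly $9/7$: an explicit static law attains it, and under any controller of slower growth some slave trajectories escape in finite time. Both proposed laws have one gain, need only bounds on the parameters and on the master, and give the optimal error decay $t^{-q}$.

## 1. INTRODUCTION

Many chaotic systems remain chaotic when their derivatives are made fractional, and their synchronization has a large literature (Zhang et al., 2013). The fractional Arnéodo–Coullet system was studied by Lu (2005). Shahiri et al. (2010, 2012a) synchronized it with one input by active control. They also gave an adaptive backstepping design for unknown linear coefficients (Shahiri et al., 2012b). Both designs use the whole state and cancel the cubic term exactly.

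Simpler laws have been sought for other fractional chaotic systems, including linear and adaptive feedback (Zhang and Yang, 2012; Luo et al., 2015). Razminia and Torres (2013) obtained local stabilization by a scalar linear feedback and raised the question of global stabilization. Local stability and the decay rate $t^{-q}$ are now well understood (Cong et al., 2016, 2020). Finite-time escape is classical for higher-order equations of integer order (Kiguradze and Chanturia, 1993). For fractional equations it has been proved for increasing solutions driven by a repelling nonlinearity (Bartušek and Došlá, 2026). The Coullet nonlinearity has the opposite, restoring sign.

These works do not determine how much nonlinearity a global single-input controller needs. This paper answers that question for the Coullet system. It removes the cancellation, lowers the growth exponent from $3$ to $9/7$ or $0$, and proves that no further reduction is possible. All results are analytical.

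Section 2 describes the system. Section 3 presents the controllers and proves global stability. Section 4 treats synchronization and the matching lower bound, and Section 5 concludes.

## 2. SYSTEM DESCRIPTION

The controlled fractional Coullet system is

$$D^qx_1=x_2,\quad D^qx_2=x_3,\quad D^qx_3=cx_3+bx_2+ax_1+dx_1^3+u. \tag{1}$$

The usual parameters are $(a,b,c,d)=(0.8,-1.1,-0.45,-1)$. Put $G_\beta(t)=t^{\beta-1}/\Gamma(\beta)$ and $I^\beta h=G_\beta*h$. The Caputo equation $D^qx=h$ means $x=x(0)+I^qh$, with $x$ continuous. For a locally Lipschitz right-hand side there is a unique maximal solution, which is unbounded if its lifetime is finite (Gripenberg et al., 1990, Ch. 12).

To cover control and synchronization together, put $\rho=-d$ and consider

$$\begin{cases}D^qe_1=e_2,\qquad D^qe_2=e_3,\\ D^qe_3=ce_3+be_2+ae_1-\rho\,[(e_1+r)^3-r^3]+u,\end{cases} \tag{2}$$

where $r(t)$ is continuous. For $r=0$ this is (1). Throughout, for some $B\ge1$,

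$$|a|,\ |b|,\ |c|,\ |r(t)|\le B,\qquad 1/B\le\rho\le B,\qquad c\le-1/B\ \text{ if } q=2/3. \tag{3}$$

The notation $\langle y\rangle^s=|y|^s\operatorname{sgn}y$ is used. The cubic part of (2) is invariant under a scaling that gives $e_1,e_2,e_3,u$ the weights $3,5,7,9$. The natural size of the state is therefore

$$N(e)=\max\{|e_1|^{1/3},\,|e_2|^{1/5},\,|e_3|^{1/7}\}.$$

## 3. CONTROL OF COULLET SYSTEM WITHOUT CANCELLATION

The proposed controllers are

$$u=-k(e_1+e_3)-k^{6/7}\langle e_3\rangle^{9/7}\qquad(2/3<q<1), \tag{4}$$

$$u=-k^{3/2}\tanh\big(e_1/\sqrt k\big)\qquad(0<q\le2/3). \tag{5}$$

Combining a linear term with a term that is homogeneous at infinity follows the idea of Andrieu et al. (2008).

**Theorem 1.** *There is $k_0=k_0(q,B)$ such that, for every $k\ge k_0$, the origin of (2) under (4) or (5) is stable. Every solution exists for all $t\ge0$ and satisfies $e(t)=O(t^{-q})$ as $t\to\infty$.*

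### 3.1 Stability analysis for fractional-order systems

Functions are extended by zero to $t<0$. The first lemma collects two known positivity properties (see Mustapha and Schötzau, 2014; Tuan and Trinh, 2018).

**Lemma 1.** *Let $h$ be bounded and measurable on $[0,\tau]$.*

*(i) If $0<\beta<1$, then $\int_0^\tau h\,I^\beta h\ge\cos(\beta\pi/2)\int_0^\tau(I^{\beta/2}h)^2$.*

*(ii) If $0<\beta\le1$ and $\varphi$ is continuous and nondecreasing with $\varphi(0)=0$, then $\int_0^\tau h\,\varphi(I^\beta h)\ge0$.*

*Proof.* (i) Set $h=0$ after $\tau$ and multiply the kernels by $e^{-\delta t}$. Apply Plancherel's theorem with $\operatorname{Re}(\delta+i\omega)^{-\beta}\ge\cos(\beta\pi/2)|\delta+i\omega|^{-\beta}$. Restrict the resulting square integral to $[0,\tau]$ and let $\delta\to0$.

(ii) Let $m=I^\beta h$ and $\Phi(y)=\int_0^y\varphi\ge0$. For $\beta=1$ the integral equals $\Phi(m(\tau))$. For $\beta<1$, approximation in $L^{2/\beta}$ reduces the claim to $h\in C_c^\infty(0,\tau)$, so that $h=I^{1-\beta}m'$. By convexity,
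$$W(s)=\Phi(m(s))-\Phi(m(t))-\varphi(m(t))(m(s)-m(t))\ge0.$$
Integration by parts gives
$$\Gamma(1-\beta)\big[\varphi(m)h-I^{1-\beta}(\Phi(m))'\big](t)=t^{-\beta}W(0)+\beta\int_0^t\frac{W(s)\,ds}{(t-s)^{1+\beta}}\ge0.$$
Hence $\int_0^\tau\varphi(m)h\ge (I^{1-\beta}\Phi(m))(\tau)\ge0$. ∎

Let $Mh(t)=\sup_{s>0}s^{-1}\int_{t-s}^t|h|$. If $|U|$ has a nonincreasing majorant $U^*$, then $|U*h|\le\|U^*\|_{L^1}Mh$. The next lemma is a one-sided variant of the interpolation inequality of Hedberg (1972).

**Lemma 2.** *Let $0<\beta,\gamma<3$ and $\theta=\beta/(\beta+\gamma)$. Let $h,g$ be bounded and measurable, $P=I^\beta h$, and $Q=Q_0+I^\gamma(P-g)$ with $Q_0$ constant. Then*
$$|P|\le C_{\beta,\gamma}\big[(Mh)^{1-\theta}(MQ)^\theta+Mg+|Q_0|t^{-\gamma}\big].$$

*Proof.* Choose $\phi\in C_c^\infty(0,1)$ with $\int\phi=1$ and $\int t\phi=\int t^2\phi=0$. The kernel $U=G_\beta-\phi*G_\beta$ is $O(t^{\beta-1})$ near zero. By Taylor's formula it is $O(t^{\beta-4})$ at infinity.

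The kernel $V=I^{3-\gamma}\phi'''$ satisfies $I^\gamma V=\phi$. Moving the derivatives onto $G_{3-\gamma}$ for $t\ge2$ shows that $|V|\le C(1+t)^{-1-\gamma}$ and $|\int_0^tV|\le Ct^{-\gamma}$.

Write $U_s(t)=U(t/s)/s$, and likewise $\phi_s$ and $V_s$. For every $s>0$,
$$P=s^\beta U_s*h+\phi_s*g+s^{-\gamma}V_s*(Q-Q_0).$$
Thus $|P|\le C(s^\beta Mh+Mg+s^{-\gamma}MQ+|Q_0|t^{-\gamma})$. Minimize over $s$ at each $t$. ∎

Given $p>1$ and a bounded nonincreasing weight $\chi\ge0$ on $[0,\tau]$, define
$$[h]_j=\Big(\int_0^\tau\chi\,|h|^{p/j}\Big)^{j/p},\qquad0<j\le p.$$
Hölder's inequality reads $[gh]_{i+j}\le[g]_i[h]_j$.

The weight $\chi$ is a superposition of indicators of intervals $[0,\tau']$. Therefore Lemma 1, and the Hardy–Littlewood inequality $[Mh]_j\le C[h]_j$ for $j<p$, hold with this weight and with constants independent of $\chi$ and $\tau$. For $Q_0=0$, Lemma 2 gives

$$[P]_j\le C\big([h]_{j+2\beta/q}^{1-\theta}\,[Q]_{j-2\gamma/q}^{\theta}+[g]_j\big), \tag{6}$$

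provided all indices lie in $(0,p)$. Unless stated otherwise, $g=0$ when (6) is used.

Now consider

$$D^qX_1=X_2,\quad D^qX_2=X_3,\quad\mu D^qX_3+\nu X_3+X_1=g(t), \tag{7}$$

with $\mu>0$. Suppose that $\Pi(\lambda)=\mu\lambda^3+\nu\lambda^2+1$ has simple roots, all satisfying the condition $|\arg\lambda|>q\pi/2$ of Matignon (1996). The Laplace transform gives
$$X=\xi+K*g,\qquad K_i(t)=\sum_{\Pi(\lambda)=0}\frac{\lambda^{i-1}}{\Pi'(\lambda)}\,t^{q-1}E_{q,q}(\lambda t^q).$$
The free response $\xi$ satisfies $\xi(0)=X(0)$ and $|\xi|+|D^q\xi|\le C_\Pi|X(0)|(1+t)^{-q}$.

As $|y|\to\infty$, one has $E_{q,q}(y)=q^{-1}y^{(1-q)/q}e^{y^{1/q}}+O(|y|^{-2})$ for $|\arg y|\le3q\pi/4$, and $E_{q,q}(y)=O(|y|^{-2})$ otherwise (Podlubny, 1999, Theorems 1.3–1.4). Rescale time by $|\lambda|^{1/q}$ in each term of $K$. It follows that $|K|$ has a nonincreasing majorant $K^*$, of order $O(t^{-1-q})$ at infinity, with

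$$\int_0^\infty K^*\le L:=C_q\sum_{\Pi(\lambda)=0}\frac{1+|\lambda|^2}{|\lambda|\,|\Pi'(\lambda)|\,(|\arg\lambda|-q\pi/2)}. \tag{8}$$

Because of the memory, a small current state does not by itself imply convergence. The next lemma extends the local theory of Cong et al. (2016, 2020) by showing that a small time average of $g$ suffices.

**Lemma 3.** *Let $X$ solve (7) on $[0,\infty)$ with $g$ continuous. Suppose $|g(t)|\le|X(t)|/(2L)$ whenever $|X(t)|\le\delta$.*

*(i) If $\sup|\xi|<\delta/2$, then $\sup|X|\le2\sup|\xi|$.*

*(ii) If $\liminf_{\tau\to\infty}\tau^{-1}\int_0^\tau|g|<\delta/(8L)$, then $X=O(t^{-q})$.*

*Proof.* As long as $|X|\le\delta$, one has $\sup|X|\le\sup|\xi|+\frac12\sup|X|$. Continuity gives (i).

In (ii), the function $\delta t/(8L)-\int_0^t|g|$ is unbounded above. It therefore attains its running maximum at arbitrarily late times $t_0$, and at these times $Mg(t_0)\le\delta/(8L)$. Choose one after which $|\xi|\le\delta/8$. For $t\ge t_0$,
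$$\int_0^{t_0}K^*(t-s)|g(s)|\,ds\le\int_0^{t_0}K^*(t_0-s)|g(s)|\,ds\le\delta/8.$$
So $|X(t_0)|\le\delta/4$, and afterwards $|X|\le3\delta/4$ as long as $|X|\le\delta$. Hence $|X|\le\delta$ for all $t\ge t_0$, and
$$|X(t)|\le C_0(1+t)^{-q}+(2L)^{-1}(K^**|X|)(t)$$
for some $C_0$. Splitting the integral at $s=3t/4$ shows that, for large $t$,
$$(1+t)^q\int_0^tK^*(t-s)(1+s)^{-q}ds\le 4L/3+O(t^{-q})\le3L/2.$$
The running maximum of $(1+t)^q|X(t)|$ is thus at most a constant plus $3/4$ of itself, so it is bounded. ∎

### 3.2 Applying the controllers to the Coullet system

This subsection proves Theorem 1. The symbol $\lesssim$ hides constants $C$ that depend only on $q$ and $B$. Constants $C_0$ may also depend on $k$ and on the solution, but not on time. For a small parameter $\varepsilon$, the notation $Y\ll Z$ means $Y\le C\varepsilon^\kappa Z$ for some $\kappa=\kappa(q)>0$.

**Step 1: normalization.** There are three cases.

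*Case A ($q>2/3$).* Put $\varepsilon=k^{-1/2}$, $X=\varepsilon e$, $F(y)=y+\rho y^3$ and $H(y)=y+\langle y\rangle^{9/7}$. Then
$$\varepsilon^2D^qX_3+H(X_3)+F(X_1)=\Delta,$$
$$\Delta=\varepsilon^2\big(cX_3+bX_2+(a-3\rho r^2)X_1\big)-3\rho\varepsilon rX_1^2.$$
This is (7) with $(\mu,\nu)=(\varepsilon^2,1)$ and $g=\Delta-\rho X_1^3-\langle X_3\rangle^{9/7}$. As $\varepsilon\to0$, two roots tend to $\pm i$. The third satisfies $\lambda\sim-\varepsilon^{-2}$ and $\Pi'(\lambda)\sim\varepsilon^{-2}$. Since $q<1$, (8) gives $L\lesssim1$.

*Case B ($q<2/3$).* Put $\varepsilon=k^{-1/3}$, $X_i(t)=\varepsilon^{i+1/2}e_i(\varepsilon^{1/q}t)$ and $F(y)=\tanh y+\rho y^3$. With $r$ read in the new time,
$$D^qX_3+F(X_1)=\Delta=c\varepsilon X_3+\Delta_1,$$
$$\Delta_1=b\varepsilon^2X_2+\varepsilon^3(a-3\rho r^2)X_1-3\rho\varepsilon^{3/2}rX_1^2.$$
This is (7) with $(\mu,\nu)=(1,0)$ and $g=\Delta+X_1-F(X_1)$. The roots are $-1$ and $e^{\pm i\pi/3}$, so $L\lesssim1$.

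*Case C ($q=2/3$).* Use the variables of Case B, but take $(\mu,\nu)=(1,-c\varepsilon)$ and $g=\Delta_1+X_1-F(X_1)$. By (3), $\varepsilon/B\le\nu\le B\varepsilon$. Each root of $\lambda^3+1$ moves by $-\nu/3+O(\nu^2)$, so Matignon's condition holds and $L\lesssim1/\varepsilon$.

For $|X|\le1$, one has $|g|\lesssim(\varepsilon+|X|^{2/7})|X|$ in Cases A and B, and $|g|\lesssim(\varepsilon^{3/2}+|X|^2)|X|$ in Case C. The standing hypothesis of Lemma 3 therefore holds for small $\varepsilon$. In Cases A and B, $\delta$ can be chosen independently of $\varepsilon$. It remains to prove global existence and the average condition of Lemma 3(ii).

Put $z=X-\xi$ and $f=D^qz_3$. Then $z_3=I^qf$, $z_2=I^qz_3$ and $z_1=I^qz_2$. Below, $\sigma(t)=C_0(1+t)^{-q}$.

**Step 2: an averaged estimate in Cases A and B.** The equations become

$$\varepsilon^2f+H(z_3)+F(z_1)=v\quad\text{(A)},\qquad f+F(z_1)=v\quad\text{(B)}. \tag{9}$$

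Replacing $X$ by $z$ produces errors of size at most $C_0(1+t)^{-q}(1+N(z)^6)$. Young's inequality then gives
$$|v|\le C\varepsilon(1+N(z)^9)+\sigma.$$

Set $(n,h,\psi)=(2,z_3,H^{-1}\circ F)$ in Case A, and $(n,h,\psi)=(3,f,F)$ in Case B. Put
$$\beta=nq<2,\qquad j=2n+3,\qquad p=j+3+2/q,\qquad m=h+\psi(z_1).$$
Then $z_1=I^\beta h$. The function $\psi$ is odd and $C^1$, and

$$|y|^{j/3}\lesssim|\psi(y)|\lesssim1+|y|^{j/3},\qquad0\le\psi'(y)\lesssim1+|y|^{j/3-1}. \tag{10}$$

In Case A this holds because $|\psi(y)|$ is comparable to $|y|+|y|^{7/3}$ and $\psi'=F'/H'(\psi)$.

Fix $\tau$ in the interval of existence. Take $\chi=1/\tau$, $R=[N(z)]_1$ and $S=1+R$, so that $[z_i]_{2i+1}\le S^{2i+1}$. The claim is

$$[\sigma]_9\le\varepsilon S^9\quad\Longrightarrow\quad R\ll S. \tag{11}$$

Assume the left side. Then $[v]_9\lesssim\varepsilon S^9$ and $[h]_j\lesssim S^j$.

*(a) Derivative bounds.* If $\beta>1$, which always holds in Case A, apply (6) with $P=z_1'=I^{\beta-1}h$ and $Q=z_1$. Together with (10), this gives

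$$[z_1']_{3+2/q}\lesssim S^{3+2/q},\qquad[(\psi(z_1))']_{j+2/q}\lesssim S^{j+2/q}. \tag{12}$$

*(b) The bound $[m]_j\ll S^j$.* In Case B this is immediate, since $m=v$. In Case A, $m$ is the fast variable of a singular perturbation. Put $g_0=I^{1-q}(\psi(z_1))'$, so that $I^qg_0=\psi(z_1)$. By (6) and (12), $[g_0]_9\lesssim S^9$. Also $m=I^q(f+g_0)$, and (9) reads
$$\varepsilon^2(f+g_0)+H(z_3)-H(z_3-m)=v+\varepsilon^2g_0.$$
Multiply by $\langle m\rangle^{(p-9)/7}$ and integrate. The first term is nonnegative by Lemma 1(ii). Moreover,
$$\big(H(z_3)-H(z_3-m)\big)\operatorname{sgn}m\ge2^{-2/7}|m|^{9/7}.$$
Hölder's inequality gives $[m]_7^{9/7}\lesssim[v+\varepsilon^2g_0]_9\lesssim\varepsilon S^9$.

*(c) The bound $[\psi(z_1)]_j\ll S^j$.* If $\beta\le1$, multiply $h+\psi(z_1)=m$ by $\langle\psi(z_1)\rangle^{p/j-1}$. Lemma 1(ii) gives $[\psi(z_1)]_j\le[m]_j$.

If $1<\beta<2$, multiply instead by $z_1'$, as in Popov's criterion. Put $w=I^{(\beta-1)/2}h$. Since $\int_0^\tau\psi(z_1)z_1'\ge0$, Lemma 1(i) yields
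$$[w]_{p/2}^2\lesssim[m]_j\,[z_1']_{3+2/q}\ll S^p.$$
Apply (6) with $P=\psi(z_1)=I^1(\psi(z_1))'$, $g=m$ and $\gamma=(\beta-1)/2$. Then $Q=-w$ and $j-2\gamma/q=p/2$, so
$$[\psi(z_1)]_j\lesssim[(\psi(z_1))']_{j+2/q}^{1-\theta}[w]_{p/2}^\theta+[m]_j\ll S^j.$$

*(d) Conclusion of (11).* By (10), (b) and (c), $[z_1]_3\ll S^3$ and $[h]_j\ll S^j$. For $2\le i\le n$, apply (6) with $P=z_i=I^{(n+1-i)q}h$ and $Q=z_1$. Thus $[z_i]_{2i+1}\ll S^{2i+1}$ for $i=1,2,3$, which proves (11).

For small $\varepsilon$, the inequality $R\le C\varepsilon^\kappa(1+R)$ implies $R\le2C\varepsilon^\kappa$. If the hypothesis of (11) fails, then $S^9<\sup\sigma/\varepsilon$. In either event $R$ is bounded independently of $\tau$.

**Step 3: completion of Cases A and B.** Suppose the lifetime $T$ is finite. By Step 2, $\tilde N=1+N(X)\in L^p(0,T)$. Also $|D^qX_i|\le C_0\tilde N^{2i+3}$. Let $N^*$ be the running maximum of $\tilde N$. For $t_1<t<T$,
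$$|X_i(t)|\le C_0(t_1)+C_0N^*(t)^{2i+1}\int_{t_1}^t(t-s)^{q-1}\tilde N(s)^2ds.$$
Since $p/2>1/q$, Hölder's inequality makes the integral uniformly small when $t_1$ is near $T$. Hence $N^*\le C_0(t_1)+N^*/2$. So $X$ is bounded, a contradiction.

The solution is therefore global. As $\tau\to\infty$, $[\sigma]_9\to0$, so eventually $R\le2C\varepsilon^\kappa$. Since $|g|\lesssim\varepsilon+N(X)^9$ and $\xi\to0$,
$$\limsup_{\tau\to\infty}\tau^{-1}\int_0^\tau|g|\lesssim\varepsilon+\varepsilon^{9\kappa}.$$
This is below $\delta/(8L)$ for small $\varepsilon$, and Lemma 3 applies.

**Step 4: Case C.** Here $f=z_1''$, and
$$z_1''+\nu z_3+F(z_1)=v,\qquad|v|\le C\varepsilon^{3/2}(|z_1|+|z_2|+z_1^2)+\sigma(1+z_1^2).$$
Put $w=I^{1/6}z_3$, $\zeta=I^1z_3$ and $\mathcal E=z_1'^2/2+\int_0^{z_1}F$. Since $z_1'=I^{1/3}z_3$, multiplication by $z_1'$ and Lemma 1(i) give

$$\mathcal E(\tau)+\nu\cos(\pi/6)\int_0^\tau w^2\le\int_0^\tau|vz_1'|. \tag{13}$$

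One has $|vz_1'|\le C_0(1+\mathcal E+z_2^2)$ and $z_2=I^{1/3}z_1'$. The operator $I^{1/3}$ is bounded on $L^2$ of a bounded interval. Gronwall's inequality therefore bounds $\mathcal E$, and hence $z_1$ and $z_2$, on bounded intervals. The equation for $z_3$ is then linear with bounded forcing, so the solution is global.

Let $J=\int_0^\tau(z_1^2+z_1^4+w^2)$. The functions $z_1',z_2,\zeta,z_1$ are fractional integrals of $w$ of orders $1/6,\,1/2,\,5/6,\,7/6$. Lemma 2, Young's inequality and the $L^2$ maximal inequality give, for every $s>0$,

$$\int_0^\tau(z_1'^2+z_2^2+\zeta^2)\le s\int_0^\tau z_1^2+C_s\int_0^\tau w^2. \tag{14}$$

Now $\sigma\in L^2(0,\infty)$, and $\sigma\le\varepsilon^{3/2}$ outside a bounded interval. Hence
$$\int_0^\tau|v|(|z_1|+|z_1'|)\le C\varepsilon^{3/2}J+C_0.$$
Since $J$ is nondecreasing in $\tau$, (13) gives

$$\sup_{[0,\tau]}\mathcal E+\varepsilon\int_0^\tau w^2\le C\varepsilon^{3/2}J+C_0. \tag{15}$$

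Next, $Y=z_1'+\nu\zeta$ satisfies $Y'=v-F(z_1)$. Therefore
$$\int_0^\tau z_1F(z_1)=\int_0^\tau(z_1'Y+vz_1)-z_1(\tau)Y(\tau).$$
Lemma 2, with $P=\zeta=I^{2/3}z_1'$ and $Q=z_1$, gives $\sup|\zeta|\lesssim\sup|z_1'|+\sup|z_1|$ on $[0,\tau]$. So $|z_1Y|\lesssim1+\sup\mathcal E$. Use $yF(y)\gtrsim y^2+y^4$, then (14) with a small fixed $s$, and then (15). The result is
$$J\le C\int_0^\tau w^2+C\varepsilon^{3/2}J+C_0\le C\varepsilon^{1/2}J+C_0.$$

For small $\varepsilon$, $J$ is thus bounded. Consequently $z_1\in L^2\cap L^4$ and $z_2\in L^2$ on $(0,\infty)$. Since $|g|\lesssim|X_1|+|X_2|+|X_1|^3$, the average of $|g|$ tends to zero. Lemma 3 completes the proof of Theorem 1. ∎

## 4. SYNCHRONIZATION OF FRACTIONAL-ORDER COULLET SYSTEM

Let the *master* $x$ be a bounded solution of (1) with $u=0$. Let the *slave* $y$ solve (1) with input $u$ and an arbitrary initial state. The error $e=y-x$ satisfies (2) with $r=x_1$. Theorem 1 therefore gives global synchronization. The next theorem shows that the growth of (4) is necessary.

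**Theorem 2.** *Let $2/3<q<1$. There are $\varepsilon_0,T>0$, depending only on $q$ and $B$, with the following property. For every $\Lambda\ge0$ there is $A_0$ such that, if*
$$A=|e_1(0)|\ge A_0,\qquad|e_2(0)|\le\varepsilon_0A^{5/3},\qquad|e_3(0)|\le\varepsilon_0A^{7/3},$$
*then (2) has no continuous solution on $[0,TA^{-2/(3q)}]$ with a measurable input satisfying*

$$|u(t)|\le\Lambda+\varepsilon_0\max\{|e_1(t)|^3,\,|e_2(t)|^{9/5},\,|e_3(t)|^{9/7}\}. \tag{16}$$

*Proof.* The argument uses a fractional version of the monotone quantity $z'z''+z^4/4$ of $z'''+z^3=0$, with a cutoff as in the test-function method of Mitidieri and Pohozaev (2001).

Let $\alpha=3q\in(2,3)$, $p=12+2/q$, $T\ge1$ and $\varepsilon=T^{-12/p}$. Constants hidden in $\lesssim$ and $\ll$ do not depend on $T$. Suppose such a solution exists. After changing the signs of $e,r,u$ if necessary, $e_1(0)=A$.

*Normalization.* Put $X_i(t)=A^{-(2i+1)/3}e_i(A^{-2/(3q)}t)$ on $[0,T]$, and $f=D^qX_3$. The lower-order terms of (2) acquire coefficients $O(A^{-2/3})$, and $\Lambda$ becomes $\Lambda A^{-3}$. So, for $A_0$ large in terms of $\Lambda$, $\varepsilon_0$ and $B$,
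$$|f+\rho X_1^3|\le2\varepsilon_0(1+N(X)^9).$$
Define $z_3=I^qf$, $z_2=I^{2q}f$ and $z_1=1+I^\alpha f$. Then $|X-z|\le C_T\varepsilon_0$. For $\varepsilon_0\le1$ it follows that
$$f+\rho z_1^3=v,\qquad|v|\le C_T\varepsilon_0(1+N(z)^9).$$

Take $\chi=(1-t/T)^p$ on $[0,T]$ and $S=1+[N(z)]_1$. Choose $\varepsilon_0$, depending only on $T,q,B$, so small that $[v]_9\le\varepsilon S^9$. Then $[f]_9\lesssim S^9$.

*Interpolation.* For $q\le\gamma<\alpha$, $j=3+2\gamma/q$ and $\theta=1-\gamma/\alpha$,

$$[I^{\alpha-\gamma}f]_j\lesssim[f]_9^{1-\theta}(1+[z_1]_3)^\theta+1. \tag{17}$$

To see this, apply Lemma 2 with $Q=z_1-1$ for $t\le1$, and with $Q=z_1$, $Q_0=1$ for $t>1$. The extra term $t^{-\gamma}$ belongs to $L^{p/j}(1,\infty)$, because $\gamma p-j=12\gamma-3>0$.

With $Y=I^1f$, the choices $\gamma=1$ and $\gamma=\alpha-1$ give
$$[z_1']_{3+2/q}\lesssim S^{3+2/q},\qquad[Y]_{9-2/q}\lesssim S^{9-2/q}.$$

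*Energy.* The absolutely continuous function $\mathcal E=z_1'Y+\rho z_1^4/4$ satisfies
$$\mathcal E(0)=\rho/4,\qquad[\mathcal E]_{12}\lesssim S^{12},\qquad\mathcal E'=z_1''\,I^{3-\alpha}z_1''+z_1'v.$$
Here $z_1''=I^{\alpha-2}f$ is continuous. Lemma 1(i) applies because $0<3-\alpha<1$, which is where $q>2/3$ is needed.

Put $w=I^{(3-\alpha)/2}z_1''=I^{(\alpha-1)/2}f$. Integrating $\mathcal E'$ against $\chi$ gives
$$\frac\rho4+\cos\frac{(3-\alpha)\pi}2\,[w]_{p/2}^2\le\int_0^T|\chi'||\mathcal E|+[z_1']_{3+2/q}[v]_9.$$
Since $|\chi'|\le(p/T)\chi^{12/p}$, Hölder's inequality bounds the first term on the right by $p\varepsilon[\mathcal E]_{12}$. Thus $1+[w]_{p/2}^2\lesssim\varepsilon S^p$, and so

$$1\ll S,\qquad[w]_{p/2}\ll S^{p/2}. \tag{18}$$

*Contradiction.* Let $\omega=\max(1-t,0)$ and $P=\rho(z_1^3-\omega)$. Then $P=I^1P'$ and $[P']_{9+2/q}\lesssim S^{9+2/q}$. Apply (6) with $j=9$, $g=v-\rho\omega$ and $\gamma=(\alpha-1)/2$. Here $P-g=-f$, $Q=-w$ and $9-2\gamma/q=p/2$. Using (18) and $[\omega]_9\le1$,
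$$[z_1^3]_9\lesssim[P']_{9+2/q}^{1-\theta}[w]_{p/2}^\theta+[v]_9+1\ll S^9,$$
now with $\theta=2/(\alpha+1)$. Hence $[z_1]_3\ll S^3$ and $[f]_9\ll S^9$.

By (17) with $\gamma=q$ and $\gamma=2q$, and by (18), also $[z_2]_5\ll S^5$ and $[z_3]_7\ll S^7$. Together with $1\ll S$, this gives $S\le C\varepsilon^\kappa S$. That is impossible once $T=T(q,B)$ is large enough. ∎

Say that a controller has *growth exponent* $\ell\ge0$ if $|u(t)|\le\Lambda(1+|e(t)|^\ell)$, with $\Lambda$ independent of time and of the slave's initial state. The controller may be dynamic, time-varying or discontinuous, and it may know the parameters and the whole master trajectory.

**Theorem 3.** *Assume (3) with $r=x_1$. The least growth exponent of a controller that synchronizes the slave from every initial state is*
$$\ell^*(q)=\begin{cases}0,&0<q\le2/3,\\ 9/7,&2/3<q<1.\end{cases}$$
*It is attained by (5) and (4) respectively, with $y-x=O(t^{-q})$. If $y_1(0)\ne x_1(0)$, no input gives $y-x=o(t^{-q})$.*

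*Proof.* Attainment is Theorem 1. Let $q>2/3$ and $\ell<9/7$. Since $|e|^{9/7}\lesssim1+N(e)^9$, a controller of exponent $\ell$ satisfies (16) after enlarging $\Lambda$. By Theorem 2, there is then an open set of initial errors with no global solution.

Finally, $I^q(t^{-q})=\Gamma(1-q)$, so $e_2=o(t^{-q})$ implies $I^qe_2\to0$. Then $e_1=e_1(0)+I^qe_2\to e_1(0)\ne0$. ∎

The last assertion is the controlled counterpart of the decay limitation of Cong et al. (2020).

Theorem 3 covers the usual parameters at every order $q\in(0,1)$. The orders $0.9$, $0.95$ and $0.97$ used by Shahiri et al. (2012a) lie in the second range. At these orders, (4) synchronizes globally without using $e_2$ or the values of $a,b,c,d$. No linear state feedback with bounded gains does so, however large the bound.

Three limitations should be noted.

- The threshold $k_0(q,B)$ is proved to exist but is not evaluated numerically. Unlike exact cancellation, it depends on a bound for the master.
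- The exponent measures the growth of the control law as a function of the error. It does not measure the peak input along a trajectory.
- The case $q=2/3$, $c\ge0$ is excluded by (3). Adding $-2Be_3$ to (5) restores (3) with $3B$ in place of $B$, so exponent $1$ suffices there. Its optimality is not claimed.

## 5. CONCLUSIONS

The fractional Coullet system can be globally controlled and synchronized through one input without cancelling its nonlinearity. A bounded function of one error component suffices up to the order $2/3$. Above that order, growth with exponent $9/7$ is both necessary and sufficient. The proposed laws are static, tolerate bounded uncertainty in all four parameters, and attain the best possible order of decay.

## REFERENCES

- Andrieu, V., Praly, L. and Astolfi, A. (2008). Homogeneous approximation, recursive observer design, and output feedback. *SIAM J. Control Optim.*, 47, 1814–1850.
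- Bartušek, M. and Došlá, Z. (2026). On noncontinuable solutions for fractional differential equations. *Mediterr. J. Math.*, 23, 103.
- Cong, N.D., Doan, T.S., Siegmund, S. and Tuan, H.T. (2016). Linearized asymptotic stability for fractional differential equations. *Electron. J. Qual. Theory Differ. Equ.*; arXiv:1512.04989.
- Cong, N.D., Tuan, H.T. and Trinh, H. (2020). On asymptotic properties of solutions to fractional differential equations. *J. Math. Anal. Appl.*, 484; arXiv:1810.12520.
- Gripenberg, G., Londen, S.-O. and Staffans, O. (1990). *Volterra Integral and Functional Equations*. Cambridge University Press.
- Hedberg, L.I. (1972). On certain convolution inequalities. *Proc. Amer. Math. Soc.*, 36, 505–510.
- Kiguradze, I.T. and Chanturia, T.A. (1993). *Asymptotic Properties of Solutions of Nonautonomous Ordinary Differential Equations*. Kluwer.
- Lu, J.G. (2005). Chaotic dynamics and synchronization of fractional-order Arneodo's systems. *Chaos Solitons Fractals*, 26, 1125–1133.
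- Luo, J., Liu, H. and Yang, J. (2015). Robust synchronization of uncertain fractional order chaotic systems. *IEICE Trans. Fundamentals*, E98-A, 2109.
- Matignon, D. (1996). Stability results for fractional differential equations with applications to control processing. *Proc. IMACS-SMC*, Lille, 963–968.
- Mitidieri, E. and Pohozaev, S.I. (2001). A priori estimates and blow-up of solutions to nonlinear partial differential equations and inequalities. *Proc. Steklov Inst. Math.*, 234.
- Mustapha, K. and Schötzau, D. (2014). Well-posedness of hp-version discontinuous Galerkin methods for fractional diffusion wave equations. *IMA J. Numer. Anal.*, 34, 1426–1446.
- Podlubny, I. (1999). *Fractional Differential Equations*. Academic Press.
- Razminia, A. and Torres, D.F.M. (2013). Control of a novel chaotic fractional order system using a state feedback technique. *Mechatronics*; arXiv:1303.2358.
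- Shahiri, M., Ghaderi, R., Ranjbar, A., Hosseinnia, S.H. and Momani, S. (2010). *Commun. Nonlinear Sci. Numer. Simul.*, 15, 665–674.
- Shahiri, M., Ranjbar, A., Ghaderi, R., Hosseinnia, S.H. and Momani, S. (2012a). Control and synchronization of chaotic fractional-order Coullet system via active controller. arXiv:1206.2415.
- Shahiri, M., Ranjbar, A., Ghaderi, R., Karami, M. and Hosseinnia, S.H. (2012b). Adaptive backstepping chaos synchronization of fractional order Coullet systems with mismatched parameters. arXiv:1206.2026.
- Tuan, H.T. and Trinh, H. (2018). Stability of fractional-order nonlinear systems by Lyapunov direct method. *IET Control Theory Appl.*, 12, 2417–2422.
- Zhang, F., Chen, G., Li, C. and Kurths, J. (2013). Chaos synchronization in fractional differential systems. *Phil. Trans. R. Soc. A*, 371, 20120155.
- Zhang, R.-X. and Yang, S.-P. (2012). A single adaptive controller with one variable for synchronization of fractional-order chaotic systems. *Chin. Phys. B*, 21.
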